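\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}

\title{The Limits of the Dagger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dagger turns every limit into a colimit on the same object. The theory of dagger limits asks these two universal properties to be compatible, and finds that categories with too many compatible limits degenerate. We study what happens when no compatibility is asked for.

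We prove that if the $S$-th power of an object in a locally small category is isomorphic to its $S$-th copower for every set $S$, then the canonical morphisms between them are invertible. The given isomorphisms need not be natural, or related to each other in any way. Hence in a locally small dagger category with small products, every product is a biproduct.

We deduce that every complete, locally small dagger category is indiscrete. Small products and split idempotents already suffice. Moreover, a locally small dagger category has wide pullbacks if and only if it is a groupoid.
\end{abstract}

\section{Introduction}

\subsection{Why ordinary limits}

Much of category theory takes place in complete categories. Every small category embeds in one, and Freyd's adjoint functor theorem starts from one. A theory of dagger categories modelled on the ordinary theory therefore needs a supply of complete dagger categories. The familiar examples do not provide any: Hilbert spaces lack infinite products, relations lack equalizers, and partial injections lack binary products.

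Heunen and Karvonen found an obstruction, but for \emph{dagger} limits, whose cones must satisfy equations involving the dagger~\cite{HK,Karvonen}. One might blame those equations, and hope that a more generous definition would behave better. We show that no definition can, because the obstruction is already present for ordinary limits.

The reason belongs to ordinary category theory. In a dagger category each product is also a coproduct, but the two structures may be unrelated. A central theme of Karvonen's thesis is what it should mean for such structures to be compatible when no enrichment is given~\cite[Chapter 5]{Karvonen}. Our main theorem says that for powers and copowers of all sizes, an arbitrary isomorphism is enough. Compatibility and enrichment then follow.

\subsection{Historical background}

Dagger biproducts appear in Selinger's work~\cite{Selinger}, and Vicary defined finite dagger limits in the presence of addition~\cite{Vicary}. The general notion is due to Heunen and Karvonen. They show that dagger equalizers and infinite dagger products force a category to be indiscrete~\cite[Theorem 4.4.2]{Karvonen}, and observe that this makes the direct analogue of the adjoint functor theorem vacuous~\cite[Section 4.6]{Karvonen}. Their proof uses compatibility twice: dagger products supply infinite sums, and dagger equalizers make addition cancellative. For ordinary limits there is no addition to begin with.

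Several theorems produce biproducts from weaker data. Houston~\cite{Houston} and Garner and Sch\"appi~\cite{GS} use duals in a monoidal category. Closest to us are Iovanov~\cite[Proposition 1.2]{Iovanov} and Lack~\cite[Theorem 5]{Lack}, who show that a \emph{natural} isomorphism from coproducts to products makes the canonical morphism invertible. Both apply naturality to zero morphisms. We have no naturality, and Example~\ref{ex:bounded} shows that the conclusion then fails if the index sets have bounded size. In this respect our results resemble Freyd's theorem that small complete categories are preorders~\cite[Section V.2]{MacLane}. They also resemble the theorem of Gabriel and Ulmer that a category and its opposite are both locally presentable only if they are preorders~\cite[Theorem 1.64]{AR}, but we assume no generators or presentability.

Some ingredients of the proofs have precedents. Lemma~\ref{lem:sums} is the standard Eckmann--Hilton argument. Lemmas~\ref{lem:finite} and~\ref{lem:two} are infinitary relatives of Zhuk's analysis of finite algebras whose powers have few generators, which also works with tuples having a pair of equal entries~\cite{Zhuk}. Lemmas~\ref{lem:rank} and~\ref{lem:sym} use iterated limits and homogeneous sequences in the manner of model-theoretic stability theory. The object $Z$ in Section~\ref{sec:pullbacks} is a polyinitial object in the sense of Lamarche~\cite{Lamarche}.

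\subsection{Outline and results}

\begin{description}
\item[Section~\ref{sec:background}] recalls biproducts, infinite sums and the Erd\H{o}s--Rado theorem. Nothing in it is new.
\item[Section~\ref{sec:products}] proves that arbitrary isomorphisms $S\cdot A\cong A^S$, one for each set $S$, make the canonical morphisms invertible (Theorem~\ref{thm:main}). Thus a dagger category with small products has small biproducts.
\item[Section~\ref{sec:completeness}] proves that a dagger category with small products and split idempotents is indiscrete (Theorem~\ref{thm:collapse}). In particular, every complete dagger category is indiscrete.
\item[Section~\ref{sec:pullbacks}] characterizes groupoids as the dagger categories with wide pullbacks (Theorem~\ref{thm:groupoid}).
\item[Section~\ref{sec:applications}] draws two consequences that mention no dagger, and records what remains open.
\end{description}

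\subsection{On notation}

All categories are locally small, and we use the axiom of choice freely. Limits are ordinary limits unless we say otherwise. A category is \emph{indiscrete} when each of its hom-sets has exactly one element.

The power $A^S$ has projections $\pi_s$, and the copower $S\cdot A$ has injections $\iota_s$. Tuples are written $\langle f_s\rangle$ and cotuples $[f_s]$. Given a zero object, $\delta_s\colon A\to A^S$ and $\varepsilon_s\colon S\cdot A\to A$ are the morphisms whose $s$-th component is the identity and whose other components are zero. We use the same symbols for general products and coproducts.

\section{Background}\label{sec:background}

A \emph{dagger} on a category assigns to each $f\colon A\to B$ a morphism $f^\dag\colon B\to A$, such that $f^{\dag\dag}=f$, $\id^\dag=\id$ and $(gf)^\dag=f^\dag g^\dag$. If $(P,\pi_s)$ is a product in a dagger category, then $(P,\pi_s^\dag)$ is a coproduct.

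In a category with a zero object, the \emph{canonical morphism} $\coprod A_s\to\prod A_s$ is $[\delta_s]$. A product is a \emph{biproduct} when the $\delta_s$ make it a coproduct, that is, when the canonical morphism is invertible. It is a \emph{dagger product} when $\delta_s=\pi_s^\dag$.

\begin{definition}
An object $X$ of a category with a zero object \emph{has sums} if, for every set $S$, both $X^S$ and $S\cdot X$ exist, and there are morphisms $\Delta\colon X\to S\cdot X$ and $\nabla\colon X^S\to X$ with $\varepsilon_s\Delta=\id=\nabla\delta_s$ for all $s\in S$.
\end{definition}

\begin{lemma}\label{lem:sums}
For a family $f_s\colon X\to Y$ between objects that have sums, $[f_s]\Delta=\nabla\langle f_s\rangle$. This morphism, written $\sum f_s$, is independent of the choice of $\Delta$ and $\nabla$. Among objects that have sums:
\begin{enumerate}[(i)]
\item composition distributes over sums on both sides;
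\item sums may be reindexed and regrouped, zero terms may be omitted, and a sum of one term equals that term;
\item covariant and contravariant equivalences preserve sums;
\item if the objects $A_s$, their product and their coproduct all have sums, then the canonical morphism is invertible and $\sum\delta_s\pi_s=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d\colon S\cdot X\to Y^S$ be the diagonal matrix with entries $f_s$. Then $d\Delta=\langle f_s\rangle$ and $\nabla d=[f_s]$, so both expressions equal $\nabla d\Delta$. One of them does not mention $\nabla$ and the other does not mention $\Delta$, which gives independence. The two expressions also give the two halves of (i).

If all terms except $f_t$ are zero, then $[f_s]=f_t\varepsilon_t$, so the sum is $f_t$. If $S=\bigsqcup_{j\in J}S_j$, then $(\coprod_j\Delta_{S_j})\Delta_J$ is a possible choice of $\Delta_S$. These two facts give (ii). An equivalence takes a choice of $\Delta$ to a choice of $\Delta$, or to a choice of $\nabla$ if it is contravariant, which gives (iii). For (iv), composing with projections and injections shows that $\sum\iota_s\pi_s$ is inverse to the canonical morphism and that $\sum\delta_s\pi_s=\id$.
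\end{proof}

We need one result from set theory.

\begin{theorem}[Erd\H{o}s--Rado~\cite{ER}]\label{thm:ER}
Let $\mu$ be an infinite cardinal. Colour the two-element subsets of a well-ordered set of cardinality greater than $2^\mu$ with at most $\mu$ colours. Then some subset of order type $\mu^+$ is homogeneous: all its two-element subsets have the same colour.
\end{theorem}

\section{Products}\label{sec:products}

\begin{definition}
An object $A$ \emph{has coinciding powers} if, for every set $S$, the power $A^S$ and the copower $S\cdot A$ exist and are isomorphic.
\end{definition}

Taking $S=\emptyset$ shows that the category then has a zero object. The condition is self-dual, and passes from $A$ to its powers. Every object of a dagger category with small products satisfies it.

\begin{theorem}\label{thm:main}
If an object $A$ of a locally small category has coinciding powers, then it has sums, and the canonical morphism $S\cdot A\to A^S$ is invertible for every set $S$.
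\end{theorem}

\begin{corollary}\label{cor:biproducts}
In a dagger category $\cat C$ with small products, every product is a biproduct, and the dagger preserves the resulting sums. Moreover, there is a dagger functor from $\cat C$ to a dagger category with small dagger products that is an equivalence of the underlying categories.
\end{corollary}

Even the conclusion about binary products needs large index sets, as the next example shows.

\begin{example}\label{ex:bounded}
Fix an infinite cardinal $\mu$, and let $\cat P$ be the category of pointed sets of cardinality $1$ or $2^\mu$. A family of at most $\mu$ objects has a product and a coproduct in $\cat P$, and these have the same cardinality. Consider the cofree dagger category on $\cat P$~\cite[Section 2.1]{Karvonen}: the full subcategory of $\cat P\op\times\cat P$ on the objects $(X,X)$, with $(f,g)^\dag=(g,f)$. It has products of at most $\mu$ objects, because $(\coprod X_s,\prod X_s)$ is isomorphic to $(\prod X_s,\prod X_s)$. But the product of two non-zero objects is never a biproduct, since the inclusion of the wedge $X\vee Y$ into $X\times Y$ is not surjective.
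\end{example}

For the rest of this section, fix an object $A$ with coinciding powers. Put $E=\End(A)$ and write $1$ for $\id_A$. Define cardinals by
\[
\kappa_0=|E|+\aleph_0,\qquad \kappa_{n+1}=2^{\kappa_n}.
\]
We identify morphisms $A\to A^S$ with tuples $h\in E^S$ and call them \emph{points}. Thus a morphism $y\colon A^S\to A$ gives an operation $E^S\to E$, written $y(h)=y\circ h$. Dually, $x\colon A\to T\cdot A$ gives an operation $f\mapsto fx$ on $\hom(T\cdot A,A)=E^T$.

A morphism $M\colon T\cdot A\to A^S$ is a matrix, with rows $\pi_sM$ and columns $M\iota_t$. The two kinds of operation are linked by the equation
\begin{equation}\label{eq:columns}
y(Mx)=[\,y(M\iota_t)\,]_{t\in T}\circ x .
\end{equation}
So the value of $y$ at $Mx$ is determined by its values at the columns of $M$.

Our aim is to construct $\nabla$. We first use the given isomorphisms to find matrices with very special columns. These will show that every operation is symmetric in most of its arguments, and the symmetry will let us insert zeros. As the hypothesis is self-dual, the dual of each lemma holds too.

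\subsection{Selectors}

A family of subsets $D_i\subseteq T$ is \emph{point-finite} when each $t\in T$ lies in $D_i$ for only finitely many $i$.

\begin{lemma}\label{lem:finite}
Let $X=A^S$ with $S$ non-empty, and let $u_i^k\colon A\to X$ be morphisms indexed by $i\in I$ and $k\in N$. There are a set $T$, a morphism $x\colon A\to T\cdot A$, morphisms $f_i^k\colon T\cdot A\to X$ and a point-finite family $D_i\subseteq T$, such that $f_i^kx=u_i^k$, and such that $f_i^k\iota_t$ is independent of $k$ whenever $t\notin D_i$.
\end{lemma}

\begin{proof}
Let $I_0$ be the set of those $i$ for which $u_i^k$ depends on $k$. We use induction on $\mu=|I_0|$. If $\mu$ is finite, let $T$ be a singleton, $x=\id$ and $f_i^k=u_i^k$. Put $D_i=T$ for $i\in I_0$ and $D_i=\emptyset$ otherwise.

Suppose that $\mu$ is infinite, and identify $I_0$ with $\mu$. Choose an infinite cardinal $\lambda_0$ at least as large as each of $I$, $N$, $S$ and $\hom(A,X)$. Put $\lambda_{\alpha+1}=2^{\lambda_\alpha}$, take suprema at limit ordinals, and let $\lambda=\lambda_\mu$. As $X^\lambda\cong A^\lambda$, there is an isomorphism $G\colon\lambda\cdot A\to X^\lambda$. Write $G_{s,t}\colon A\to X$ for its entries.

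For $i<\mu$, the initial segment $(G_{s,t})_{t<\lambda_i}$ of a row takes at most $\lambda_{i+1}<\lambda$ values. Hence more than $\lambda_0$ rows share one value. By recursion on $i$ we can therefore choose row indices $s(i,k)$, all distinct as $(i,k)$ ranges over $I_0\times N$, such that
\[
G_{s(i,k),t}\text{ is independent of $k$ whenever }t<\lambda_i .
\]
For each $i\notin I_0$ choose one further unused index, and let $s(i,k)$ be this index for every $k$. Since $G$ is invertible, there is $x_0\colon A\to\lambda\cdot A$ with $\pi_{s(i,k)}Gx_0=u_i^k$ for all $i$ and $k$.

Each $t<\lambda$ satisfies $t<\lambda_\alpha$ for some $\alpha<\mu$. Then $G_{s(i,k),t}$ can depend on $k$ only when $i<\alpha$. So the induction hypothesis applies to the family $(G_{s(i,k),t})_{i,k}$, and yields $T_t$, $x_t$, $f^k_{i,t}$ and $D_{i,t}$. Now put
\[
T=\bigsqcup_t T_t,\qquad x=\Big(\coprod_t x_t\Big)x_0,\qquad f_i^k=[f^k_{i,t}]_t,\qquad D_i=\bigsqcup_t D_{i,t}.
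\]
Then $f_i^kx=[G_{s(i,k),t}]_t\,x_0=u_i^k$, and the other requirements are inherited from the pieces.
\end{proof}

We call the outcome for $X=A$, $N=E$ and $u_i^e=e$ an \emph{$I$-selector}. For each $i\in I$, it produces any value $e=f_i^ex$ by varying only the arguments in $D_i$.

\subsection{Symmetry}

Given $y\colon A^S\to A$ and $J\subseteq S$, call $u,v\in E^J$ \emph{interchangeable} if $y(h,u)=y(h,v)$ for all $h\in E^{S\setminus J}$. The next bound does not depend on $S$ or $J$.

\begin{lemma}\label{lem:rank}
Interchangeability has at most $\kappa_1$ equivalence classes.
\end{lemma}

\begin{proof}
Take an $\mathbb N$-selector $(T,x,f_n^e,D_n)$. Let $n(t)$ be the least $n$ such that $t\notin D_j$ for all $j\ge n$, and put $a_t=f_0^1\iota_t$. For any sequence of morphisms $u_n\colon A\to Y$, define
\[
m(u_n)_n=[\,u_{n(t)}a_t\,]_{t\in T}\circ x\colon A\to Y .
\]
This operation commutes with postcomposition, and hence with tupling. Since $f_0^1x=1$, it sends a constant sequence to its value.

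For $u,v\in E^J$, write $u\approx v$ if $y(h,ue)=y(h,ve)$ for all $e\in E$ and all \emph{constant} tuples $h$. This equivalence relation has at most $\kappa_1$ classes.

We claim that if $u_n\approx v_n$ for all $n$, and $u_n=v_n$ for $n>n_0$, then $m(u_n)_n$ and $m(v_n)_n$ are interchangeable. Let $h\in E^{S\setminus J}$. Let $M\colon T\cdot A\to A^S$ have row $f_{n_0}^{h(s)}$ at each $s\notin J$, and let its $t$-th column restrict to $u_{n(t)}a_t$ on $J$. Then $Mx=(h,m(u_n)_n)$. Define $M'$ in the same way from the $v_n$. If $n(t)>n_0$, the $t$-th columns of $M$ and $M'$ are equal. Otherwise $t\notin D_{n_0}$, so they restrict to the same constant tuple on $S\setminus J$, and $y$ agrees on them because $u_{n(t)}\approx v_{n(t)}$. The claim follows from~\eqref{eq:columns}.

Suppose the lemma fails. Then some $\approx$-class contains a set $U$ of more than $\kappa_1$ pairwise non-interchangeable tuples. By recursion on $\xi<\kappa_0^+$, choose $u_\xi,v_\xi\in U$ and $h_\xi\in E^{S\setminus J}$ with
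\[
y(h_\eta,u_\xi)=y(h_\eta,v_\xi)\ \text{ for }\eta<\xi,\qquad y(h_\xi,u_\xi)\ne y(h_\xi,v_\xi).
\]
This is possible because $(y(h_\eta,u))_{\eta<\xi}$ takes at most $\kappa_1$ values as $u$ ranges over $U$. Pass to an increasing subsequence, indexed by $\mathbb N$, on which $y(h_n,u_n)=d$ and $y(h_n,v_n)=d'$ are constant. Put $u=m(u_n)_n$, $v=m(v_n)_n$ and $h=m(h_n)_n$.

Fix $j$. By the claim, we may replace $u_0,\dots,u_j$ by $u_{j+1}$ when computing $y(h_j,u)$, and likewise for $v$. Therefore
\[
y(h_j,u)=m\big(y(h_j,u_{\max(n,j+1)})\big)_n=m\big(y(h_j,v_{\max(n,j+1)})\big)_n=y(h_j,v).
\]
Applying $m$ in the index $j$ gives $y(h,u)=y(h,v)$. But $y(h,u)=m(y(h_n,u_n))_n=d$, and similarly $y(h,v)=d'\neq d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sym}
For every $y\colon A^S\to A$ there is a partition of $S$ into at most $\kappa_5$ classes, such that $y(h\circ\sigma)=y(h)$ for every $h\in E^S$ and every permutation $\sigma$ of $S$ that preserves each class.
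\end{lemma}

\begin{proof}
Call $i,j\in S$ \emph{twins} if $i=j$ or the operation $y$ is invariant under the transposition $(i\,j)$. This is an equivalence relation, and we show that its classes will do. Write $g[i\mapsto a]$ for the tuple $g$ with its $i$-th entry replaced by $a$.

\emph{Step 1.} Let $R\subseteq S$ and $C\subseteq E^S$ satisfy $|R|>\kappa_5$ and $|C|\le\kappa_3$. We show that there are distinct $i,j\in R$ with
\begin{equation}\label{eq:swap}
y(g[i\mapsto a,j\mapsto b])=y(g[i\mapsto b,j\mapsto a])\qquad\text{for all }g\in C\text{ and }a,b\in E .
\end{equation}
Well-order $R$, and colour each pair $i<j$ by the function $(g,a,b)\mapsto y(g[i\mapsto a,j\mapsto b])$. There are at most $\kappa_4$ colours, so Theorem~\ref{thm:ER} gives a homogeneous set $H$ of order type $\kappa_4^+$, of colour $\chi$ say.

Suppose that $\chi(g,a,b)\ne\chi(g,b,a)$. Let $J$ consist of the elements of $H$ in even positions. For $i<i'$ in $J$, pick $j\in H\setminus J$ between them. Completed by $g[j\mapsto b]|_{S\setminus J}$, the tuples $g[i\mapsto a]|_J$ and $g[i'\mapsto a]|_J$ receive the values $\chi(g,a,b)$ and $\chi(g,b,a)$. This gives $\kappa_4^+$ pairwise non-interchangeable tuples, contradicting Lemma~\ref{lem:rank}. So any two elements of $H$ satisfy~\eqref{eq:swap}.

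\emph{Step 2.} Suppose that some $R\subseteq S$ with $|R|>\kappa_5$ contains no two distinct twins. By recursion on $\xi<\kappa_2^+$ we choose disjoint two-element sets $P_\xi\subseteq R$ and tuples $h_\xi\in E^S$. Let $C_\xi$ consist of the tuples that agree, outside $\bigcup_{\zeta<\xi}P_\zeta$, with some $h_\eta$ where $\eta<\xi$. Then $|C_\xi|\le\kappa_3$. By Step 1 there is a pair $P_\xi$, disjoint from the earlier ones, satisfying~\eqref{eq:swap} for $C_\xi$. Let $\tau_\xi$ be its transposition, and choose $h_\xi$ with $y(h_\xi\circ\tau_\xi)\ne y(h_\xi)$.

Order each $P_\zeta$, and colour $\eta<\zeta$ by the restriction of $h_\eta$ to $P_\zeta$, regarded as an element of $E^2$. Theorem~\ref{thm:ER} gives a homogeneous set $H$ of order type $\kappa_1^+$. Put $J=\bigcup_{\zeta\in H}P_\zeta$.

Take $\eta<\xi$ in $H$, and let $g$ agree with $h_\xi$ on $J$ and with $h_\eta$ elsewhere. By homogeneity, $h_\xi$ and $h_\eta$ agree on $P_\zeta$ for every $\zeta>\xi$ in $H$. So $g$ differs from a member of $C_\xi$ only on $P_\xi$, whence $y(g\circ\tau_\xi)=y(g)$. As $y(h_\xi\circ\tau_\xi)\ne y(h_\xi)$, the restrictions of $h_\eta$ and $h_\xi$ to $S\setminus J$ are not interchangeable. This contradicts Lemma~\ref{lem:rank}. Thus there are at most $\kappa_5$ classes of twins.

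\emph{Step 3.} Every permutation of a set is a product of two involutions. It therefore remains to prove invariance under a class-preserving involution $\sigma$. Let $I$ be its set of orbits, let $o(s)$ be the orbit of $s$, and take an $I$-selector. Given $h\in E^S$, let $M$ have row $f^{h(s)}_{o(s)}$ at $s$, and let $M'$ have row $f^{h(\sigma s)}_{o(s)}$ at $s$. Then $Mx=h$ and $M'x=h\circ\sigma$. By point-finiteness, each column of $M$ is constant on all but finitely many orbits. So the corresponding column of $M'$ arises from it by finitely many transpositions of twins, and~\eqref{eq:columns} gives $y(h\circ\sigma)=y(h)$.
\end{proof}

To use this symmetry we need room to move arguments within their classes.

\begin{lemma}\label{lem:room}
Let $\beta$ be an infinite cardinal, let $T$ be partitioned into at most $\beta$ classes, and let $(D_i)_{i\in I}$ be a point-finite family of subsets of $T$ with $|I|>\beta$. Then some $D_i$ misses every class of size at most $\beta$, and satisfies $|K\setminus D_i|=|K|$ for every other class $K$.
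\end{lemma}

\begin{proof}
The classes of size at most $\beta$ have at most $\beta$ elements in total, so they rule out at most $\beta$ indices. It suffices to show that a class $K$ with $|K|>\beta$ rules out only countably many.

Suppose that $|K\setminus D_i|<|K|$ for uncountably many $i$. Well-order these indices so that $|K\setminus D_i|$ is non-decreasing. The first $\omega$ of the sets $K\setminus D_i$ are no larger than the next one. As $K$ is uncountable, their union is smaller than $K$. So some element of $K$ lies in infinitely many $D_i$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\varphi,\psi\colon A^4\times A^R\to A$ agree at every point $(a,a',b,b',r)$ with $a=a'$ or $b=b'$. Then they agree at every point.
\end{lemma}

\begin{proof}
Take an $I$-selector with $|I|>\kappa_5$. Partition $T$ by applying the dual of Lemma~\ref{lem:sym} to $x$, and choose $i$ by Lemma~\ref{lem:room} with $\beta=\kappa_5$. There is then a class-preserving involution $\sigma$ of $T$ with $\sigma(D_i)\cap D_i=\emptyset$. Regard $f^e=f_i^e$ as a tuple in $E^T$, and put $g^e=f^e\circ\sigma$. Then $f^ex=g^ex=e$. For each $t$, at least one of $f^e(t)$ and $g^e(t)$ is independent of $e$.

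Given a point $(a,a',b,b',r)$, let $M$ have rows $f^a,f^{a'},g^b,g^{b'}$, followed by $f^{r(s)}$ for $s\in R$. Then $Mx$ is the given point. In every column the first two entries are equal or the next two are, so~\eqref{eq:columns} applies.
\end{proof}

\subsection{Constructing sums}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We construct $\nabla\colon A^S\to A$. It is enough to do so for arbitrarily large $S$, since we can restrict to a subset by setting the other coordinates to zero.

Let $N$ be any set with $|N|>\kappa_5$. Put $X=A^N\cong N\cdot A$ and $\beta=|N|+|\hom(X,A)|$. Apply the dual of Lemma~\ref{lem:finite}, with $|I|>\beta$, to the morphisms $u_i^k=\pi_k\colon X\to A$. This gives $y\colon A^T\to A$, morphisms $h_i^k\colon X\to A^T$ with $yh_i^k=\pi_k$, and a point-finite family $(D_i)$. Partition $T$ by applying Lemma~\ref{lem:sym} to $y$. Choose $i$ by Lemma~\ref{lem:room}, and drop it from the notation. For $t\notin D$, the morphism
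\[
c_t=\pi_th^k\colon X\to A
\]
is independent of $k$. Call a class \emph{large} if it has more than $\beta$ elements. Let $Z$ be the union of the other classes, so that $Z\cap D=\emptyset$.

\emph{Step 1: duplicating arguments.} Let $K$ be a large class. The set $K\setminus D$ has size $|K|>\beta$, and $t\mapsto c_t$ takes at most $\beta$ values on it. The finite fibres of this map have at most $\beta$ elements in total. Splitting each infinite fibre into two halves of equal size gives disjoint sets $K_1,K_2\subseteq K\setminus D$ of size $|K|$, with a bijection between them that preserves $c_t$.

Let $J_1$ and $J_2$ be the unions of these sets over all large classes. Use the bijections to identify both with one set $J$, and put $R=T\setminus(J_1\cup J_2)$. With respect to $A^T=A^J\times A^J\times A^R$, we then have
\[
h^k=\langle c,c,w^k\rangle,\qquad\text{and}\qquad y(p,p',r)=y(p',p,r)\ \text{ at all points}.
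\]
Here $c\colon X\to A^J$ is independent of $k$.

\emph{Step 2: inserting zeros.} Apply Lemma~\ref{lem:rank} to $y$ and $J_2$. All but at most $\kappa_1$ elements $k\in N$ have a partner $l\ne k$ such that $c\delta_k$ and $c\delta_l$ are interchangeable. Let $S$ be the set of such $k$, so that $|S|=|N|$.

Fix $k\in S$ with partner $l$, and put $r_k=w^k\delta_k$. Let $q\colon A^2\to A^J$ be the restriction of $c$ to the coordinates $k,l$, with zero in all others. Then
\[
1=\pi_k\delta_k=y(c\delta_k,c\delta_k,r_k)=y(c\delta_k,c\delta_l,r_k)=y\big(q(1,0),q(0,1),r_k\big).
\]
Consider the morphisms $A^4\times A^R\to A$ given by
\begin{align*}
\varphi(a,a',b,b',r)&=y\big(q(a,b),q(a',b'),r\big),\\
\psi(a,a',b,b',r)&=y\big(q(a,b'),q(a',b),r\big).
\end{align*}
They agree at points with $b=b'$ trivially, and at points with $a=a'$ by the symmetry in Step 1. By Lemma~\ref{lem:two} they agree at $(1,0,0,1,r_k)$. As $q(0,0)=0$, this says that
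\[
y\big(q(1,1),0,r_k\big)=1 .
\]
We have found a point $v_k\in E^T$ with $y(v_k)=1$ that vanishes on $J_2$ and satisfies $v_k(t)=c_t\delta_k$ for $t\in Z$.

\emph{Step 3: assembling.} Partition each large class $K$ into sets $K^k$, one for each $k\in S$, all of size $|K|$. The sets $K_2$ and $K\setminus K_2$ both have size $|K|$, so some permutation of $K$ takes $K\setminus K_2$ onto $K^k$. After permuting the entries of $v_k$ within the large classes, we may thus assume that $v_k$ vanishes on $K\setminus K^k$ for every large $K$. This changes neither $y(v_k)$ nor the entries in $Z$.

Define $g\colon A^N\to A^T$ by
\[
\pi_tg=\begin{cases}c_t&\text{if }t\in Z,\\ v_k(t)\,\pi_k&\text{if }t\in K^k\text{ for a large class }K.\end{cases}
\]
For $k\in S$ we have $g\delta_k=v_k$, and so $yg\delta_k=1$. Restricting $yg$ to $A^S$ gives $\nabla$.

The dual argument gives $\Delta$, so $A$ has sums. Its powers and copowers have coinciding powers, so they have sums too. Lemma~\ref{lem:sums}(iv) finishes the proof.
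\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:biproducts}]
Every object has sums by Theorem~\ref{thm:main}, so the first statement follows from Lemma~\ref{lem:sums}. For the second, let $\cat{Mat}(\cat C)$ have small families of objects of $\cat C$ as objects and matrices as morphisms. By Lemma~\ref{lem:sums} it is a category under matrix multiplication, and transposing while applying the dagger entrywise is a dagger on it. Disjoint unions of families are dagger products. The inclusion of $\cat C$ is a full and faithful dagger functor. It is essentially surjective because each family is isomorphic to its biproduct.
\end{proof}

\section{Completeness}\label{sec:completeness}

Products alone do no harm: the category $\cat{Rel}$ of sets and relations has all of them. But they cannot be combined even with the splitting of idempotents.

\begin{theorem}\label{thm:collapse}
A locally small dagger category that has small products and in which idempotents split is indiscrete.
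\end{theorem}

\begin{corollary}\label{cor:complete}
A dagger category is indiscrete if it has
\begin{enumerate}[(i)]
\item all small limits; or
\item finite products and small cofiltered limits; or
\item small products and an enrichment in abelian groups.
\end{enumerate}
\end{corollary}

\begin{example}
Small limits are built from finite products, equalizers and cofiltered limits. Part (ii) rules out one of the three pairs, and the other two pairs do occur. Hilbert spaces and bounded maps have finite products and equalizers. Sets and partial injections have equalizers and cofiltered limits: the limit consists of the compatible families of possibly undefined elements that are defined somewhere.\footnote{Partial injections do not have all pullbacks, despite a remark in~\cite[Section 4.4]{Karvonen}. A pullback of two singletons over $\emptyset$ would be their product. It would have three elements, two of which the first projection would send to the same element.}
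\end{example}

Theorem~\ref{thm:main} supplies infinite sums, but they need not be cancellative, so the Eilenberg swindle does not finish the proof. Instead we use the fact that a long well-ordered chain differs from its reverse. We allow a twist by a group, as Section~\ref{sec:pullbacks} will need it.

\begin{proposition}\label{prop:twisted}
Let $\cat C$ have small products and split idempotents, and let $F\colon\cat C\op\to\cat C$ be an equivalence. Suppose that a small group $\Gamma$ acts on $\cat C$ by automorphisms, and that for each object $X$ there is $g\in\Gamma$ with $FX\cong gX$. Then $\cat C$ is indiscrete.
\end{proposition}

\begin{proof}
Let $B$ be any object, and put $A=\prod_{g\in\Gamma}gB$. Then $gA\cong A$, and hence $g(A^S)\cong A^S$, for all $g$ and $S$. It follows that $FA\cong A$ and
\[
A^S\cong F(A^S)\cong S\cdot FA\cong S\cdot A .
\]
So $A$ has coinciding powers, and $\cat C$ has a zero object. Since $B$ is a retract of $A$, it suffices to show that $\id_A=0$.

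By Theorem~\ref{thm:main}, $A$ and its powers have sums. Let $\lambda$ be an infinite regular cardinal larger than $|\End(A)|$, and put $\infty=\sum_{\alpha<\lambda}\id_A$. By Lemma~\ref{lem:sums}, the endomorphism $\infty$ is central, any non-empty sum of at most $\lambda$ copies of it equals $\infty$, and
\[
\infty\circ\infty=\infty,\qquad \id_A+\infty=\infty .
\]
Endomorphisms of the biproduct $A^\lambda$ are matrices, and compose by matrix multiplication. Define an idempotent $p$ on $A^\lambda$ by
\[
p_{\alpha\beta}=\begin{cases}\infty&\text{if }\beta\le\alpha,\\0&\text{otherwise,}\end{cases}
\]
and let it split through an object $V$.

Equivalences preserve sums. So $gp$ is the matrix of the same form over $gA$, while $Fp$ is the transposed matrix over $FA$. Transporting along isomorphisms $gA\cong A$ and $FA\cong A$, we see that $p$ splits through $gV$ and that its transpose $p^T$ splits through $FV$. As $FV\cong gV$ for some $g$, both idempotents split through the same object. Write $p=ir$ and $p^T=i'r'$ with $ri=r'i'=\id$, and put $u=ir'$ and $v=i'r$. Then
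\[
uv=p,\qquad u=p\,u\,p^T .
\]

The second equation says that $u_{\alpha\beta}=\sum_{\alpha'\le\alpha,\ \beta'\le\beta}\infty\circ u_{\alpha'\beta'}$. Grouping equal terms gives
\[
u_{\alpha\beta}=\sum_{e\in U_{\alpha\beta}}\infty\circ e,\qquad\text{where }U_{\alpha\beta}=\{u_{\alpha'\beta'}\mid\alpha'\le\alpha,\ \beta'\le\beta\}\subseteq\End(A).
\]
The sets $U_{\alpha\beta}$ increase in both indices. By the choice of $\lambda$, some $U_{\gamma\gamma}$ contains every entry of $u$, and for each $\beta<\gamma$ the sequence $(U_{\alpha\beta})_\alpha$ is eventually constant. Choose $\alpha\ge\gamma$ from which all these sequences are constant. Then $U_{\alpha\beta}=U_{\alpha+1,\beta}$ for every $\beta<\lambda$, so rows $\alpha$ and $\alpha+1$ of $u$ are equal.

The same two rows of $p=uv$ are therefore equal. In column $\alpha+1$ this reads $0=\infty$. Hence $\id_A=\id_A+\infty=\infty=0$.
\end{proof}

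\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Apply Proposition~\ref{prop:twisted} with $F$ the dagger and $\Gamma$ trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Products are cofiltered limits of finite products, and an idempotent $e$ splits through the limit of $\cdots\xrightarrow{e}X\xrightarrow{e}X$. This gives (ii), and hence (i). In (iii), the given addition agrees with the one coming from biproducts. By Corollary~\ref{cor:biproducts} each object has an endomorphism $\infty$ with $\id+\infty=\infty$, and cancelling gives $\id=0$.
\end{proof}

\section{Wide pullbacks}\label{sec:pullbacks}

A \emph{wide pullback} is a limit of a non-empty small family of morphisms with a common codomain. A category is complete when it has wide pullbacks and a terminal object. One might therefore try to escape Theorem~\ref{thm:collapse} by giving up the terminal object. This gains only the categories in which every morphism is already invertible.

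\begin{theorem}\label{thm:groupoid}
A locally small dagger category has wide pullbacks if and only if it is a groupoid.
\end{theorem}

The slices of a category with wide pullbacks are complete, but they need not inherit a dagger. The next lemma finds one that comes close. It uses Freyd's theorem that a complete, locally small category with a weakly initial set of objects has an initial object~\cite[Theorem V.6.1]{MacLane}.

\begin{lemma}\label{lem:section}
Let $Y$ be an object of a dagger category $\cat C$ with wide pullbacks. There is a morphism $z\colon Z\to Y$ such that every morphism with codomain $Z$ has exactly one section.
\end{lemma}

\begin{proof}
The slice $\cat C/Y$ is complete and locally small. For any of its objects $(W,w)$, the dagger gives a morphism $w^\dag\colon(Y,ww^\dag)\to(W,w)$. So the endomorphisms of $Y$ form a weakly initial set, and $\cat C/Y$ has an initial object $(Z,z)$. Then $(Z,\id)$ is initial in $\cat C/Z\cong(\cat C/Y)/(Z,z)$, which is the claim.
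\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groupoid}]
In a groupoid, the common codomain of a family is a wide pullback of it. Conversely, let $\cat C$ be a dagger category with wide pullbacks, and let $f\colon X\to Y$ be a morphism. Take $z\colon Z\to Y$ from Lemma~\ref{lem:section}, and write $s_r$ for the unique section of $r\colon W\to Z$. Every endomorphism of $Z$ has a right inverse, so $\Gamma=\End(Z)$ is a group. It acts on $\cat C/Z$ by $g(W,r)=(W,gr)$.

A morphism $k\colon(W,r)\to(W',r')$ satisfies $ks_r=s_{r'}$ by uniqueness of sections, so that $s_r^\dag k^\dag=s_{r'}^\dag$. Hence
\[
F(W,r)=(W,s_r^\dag),\qquad Fk=k^\dag
\]
defines a functor $F\colon(\cat C/Z)\op\to\cat C/Z$. The section of $s_r^\dag$ is $r^\dag$, so $F$ is its own inverse. Moreover $s_r=r^\dag(rr^\dag)^{-1}$, which gives $s_r^\dag=(rr^\dag)^{-1}r$. Thus $F(W,r)=g(W,r)$ for $g=(rr^\dag)^{-1}$.

By Proposition~\ref{prop:twisted}, the complete category $\cat C/Z$ is indiscrete. In other words, every morphism with codomain $Z$ is invertible. This applies to $z^\dag$ and to $z^\dag f$, so $f$ is invertible.
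\end{proof}

\section{Applications and open questions}\label{sec:applications}

The proofs use little about the dagger, and so they have consequences for ordinary categories. The first concerns self-dual categories. Many of these are complete, such as the category of complete lattices and join-preserving maps, where the dual of a lattice is its opposite. There one easily finds objects that are not self-dual. It turns out that one always can.

\begin{corollary}
Let $\cat C$ be a complete category that is not indiscrete. For every equivalence $F\colon\cat C\op\to\cat C$ there is an object $X$ with $FX\not\cong X$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:twisted} with $\Gamma$ trivial.
\end{proof}

The second concerns infinitary algebra. By a \emph{complete semiring} we mean a monoid with zero and with sums of all small families, satisfying (i) and (ii) of Lemma~\ref{lem:sums}.

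\begin{corollary}
Let $T$ be a monad on $\cat{Set}$ such that, for every set $S$, the algebras $TS$ and $(T1)^S$ are isomorphic. Then the Kleisli category of $T$ is the category of matrices over a complete semiring.
\end{corollary}

\begin{proof}
In the category of algebras, $A=T1$ has copowers $S\cdot A=TS$, so it has coinciding powers. By Theorem~\ref{thm:main}, $\End(A)$ is a complete semiring and each $TS$ is a biproduct of copies of $A$.
\end{proof}

Returning to daggers, any notion of dagger limit that refines the ordinary notion inherits Corollary~\ref{cor:complete}. So no such notion admits a non-trivial complete dagger category. No dagger category with two distinct parallel morphisms has a faithful functor into a complete one, and a non-vacuous dagger adjoint functor theorem must assume less than completeness. Karvonen reached the last conclusion for his own definition~\cite[Section 4.6]{Karvonen}.

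Our arguments need index sets much larger than the hom-sets involved, whereas the theorem of Heunen and Karvonen needs only countable dagger products. Example~\ref{ex:bounded} shows that large index sets cannot be avoided in Theorem~\ref{thm:main}. We do not know whether they can be avoided in Corollary~\ref{cor:complete}(i). In particular, we leave open whether a dagger category with all countable limits must be indiscrete.

\end{document}
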